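\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathrm{E}_{\times}}
\newcommand{\dq}{\delta_{q;a_1,\dots,a_r}}

\begin{document}

\title{The typical prime number race with any number of contestants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume GRH and LI, and let $\dq$ be the logarithmic density of the set of $x$ for which $\pi(x;q,a_1)>\dots>\pi(x;q,a_r)$. The formula $\dq\sim1/r!$ is known to hold for all $r$-tuples when $r$ is a little smaller than $\log q$, and to fail for some of them when $r/\log q\to\infty$. We find the exact range in which it holds for almost all $r$-tuples. For prime $q$ this range is $r=o(\sqrt q\log q)$. At the threshold $r!\,\dq$ has a log-normal distribution, and beyond it we obtain an asymptotic formula for the typical value of $\log(r!\,\dq)$, up to and including $r=\phi(q)$. We also give, for every modulus and every prescribed set of contestants, a necessary and sufficient condition for almost all orderings to have density asymptotic to $1/r!$.
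\end{abstract}

\subjclass[2010]{Primary 11N13; Secondary 11M26, 60F05}
\keywords{Prime number races, zeros of Dirichlet $L$-functions, log-concave measures.}

\maketitle

\section{Introduction}

Let $q\ge3$ and $2\le r\le\phi(q)$, and write $\mathcal A_r(q)$ for the set of ordered $r$-tuples of distinct reduced residues modulo $q$. The Shanks--R\'enyi problem asks whether, and how often, the inequalities
\begin{equation}\label{race}
\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_r)
\end{equation}
hold for a given $(a_1,\dots,a_r)\in\mathcal A_r(q)$. Rubinstein and Sarnak \cite{RS} studied it under two hypotheses, which we assume throughout:
\begin{itemize}
\item GRH: the nontrivial zeros of Dirichlet $L$-functions lie on the line $\re s=1/2$.
\item LI: the nonnegative ordinates of these zeros, taken over all primitive characters, are linearly independent over $\mathbb Q$.
\end{itemize}
They proved that the set of $x\ge2$ satisfying \eqref{race} has a positive logarithmic density $\dq$, and that
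\begin{equation}\label{fair}
\dq\sim\frac1{r!}\qquad(q\to\infty)
\end{equation}
when $r$ is fixed. Feuerverger and Martin \cite{FeM} asked what happens if $r$ grows with $q$.

The first answer is due to Lamzouri \cite{La}, who obtained \eqref{fair} with relative error $O(r^2/\log q)$ for $r\le\sqrt{\log q}$. Harper and Lamzouri \cite{HL} extended \eqref{fair} to $r=o(\log q/(\log\log q)^4)$. As a statement about all tuples it cannot go much further: Ford, Harper and Lamzouri \cite{FHL} showed that when $r/\log q\to\infty$ there are tuples with $r!\,\dq\to0$ and tuples with $r!\,\dq\to\infty$. Their tuples are specially constructed, and this leaves open how large $r$ must be before \eqref{fair} fails for a typical race. We settle this question, and we determine the typical size of $\dq$ in the whole range $2\le r\le\phi(q)$.

For a nonprincipal character $\chi$ modulo $q$ put $b_2(\chi)=\sum_\gamma(\frac14+\gamma^2)^{-1}$, where $\gamma$ runs over the ordinates, of both signs, of the nontrivial zeros of $L(s,\chi)$. The covariances and the variance of the race are
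$$B_q(a,b)=\sum_{\chi\ne\chi_0}b_2(\chi)\chi(a/b),\qquad \Var(q)=B_q(1,1).$$
Define
$$\beta_q=\frac1{\phi(q)^2}\sum_{\substack{a\bmod q\\ (a,q)=1,\ a\ne1}}B_q(1,a)^2 .$$
We shall see in Lemma \ref{beta} that
\begin{equation}\label{betasize}
\beta_q\asymp1+\sum_{p\mid q}\frac{\log^2p}{p}\ll(\log\log q)^2,
\end{equation}
and that $\beta_q\to\beta:=\log^22+2\sum_{m\ge2}\Lambda(m)^2/m^2$ as $q\to\infty$ through primes.

In what follows $q\to\infty$, and $r=r(q)$ is any integer with $2\le r\le\phi(q)$. ``Almost all'' means all but a proportion $o(1)$.

\begin{thm}\label{t1}
Assume GRH and LI. Then $\dq\sim1/r!$ for almost all $(a_1,\dots,a_r)\in\mathcal A_r(q)$ if and only if
$$r=o\Big(\sqrt{\phi(q)/\beta_q}\,\log q\Big).$$
\end{thm}

This is a consequence of the following description of the densities at and beyond the threshold.

\begin{thm}\label{t2}
Assume GRH and LI, and put
$$\Theta=\frac{\beta_q\,r^2}{4\phi(q)\log^2q}+\frac{r^4}{4\phi(q)^3\log^2q}.$$
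\begin{enumerate}[\upshape(i)]
\item Suppose that $\Theta\to\theta\in[0,\infty)$, and choose $(a_1,\dots,a_r)$ uniformly from $\mathcal A_r(q)$. Then $\log(r!\,\dq)$ converges in distribution to the normal law with mean $-\theta$ and variance $2\theta$.
\item If $\Theta\to\infty$, then for almost all $(a_1,\dots,a_r)\in\mathcal A_r(q)$ we have
$$\dq=\frac1{r!}\exp\big(-(1+o(1))\Theta\big).$$
\end{enumerate}
\end{thm}

For example, in the race between all reduced classes modulo a prime $q$, almost every ordering has density
$$\frac1{(q-1)!}\exp\Big(-\Big(\frac{\beta+1}4+o(1)\Big)\frac q{\log^2q}\Big).$$
The second term of $\Theta$ comes from fourth cumulants. A Gaussian model of the race would miss it, and would give $\beta$ here in place of $\beta+1$.

It is not necessary to average over the choice of contestants. Let $A$ be any set of $r$ reduced residues. Let $\lambda_1,\dots,\lambda_{r-1}>0$ be the eigenvalues of the quadratic form $\sum_{a,b\in A}B_q(a,b)t_at_b/\Var(q)$ on the hyperplane $\sum t_a=0$, and let
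$$\En(A)=\#\{(a,b,c,d)\in A^4:ab\equiv cd\bmod q\}$$
be the multiplicative energy of $A$. Put
$$\D(A)=\frac12\sum_{i=1}^{r-1}\Big(\log\lambda_i+\frac1{\lambda_i}-1\Big)+\frac{\En(A)}{4\phi(q)^2\log^2q}.$$

\begin{thm}\label{t3}
Assume GRH and LI, and let $A=A(q)$ be any set of $r$ reduced residues modulo $q$.
\begin{enumerate}[\upshape(i)]
\item Almost all orderings of $A$ have density $\sim1/r!$ if and only if $\D(A)\to0$.
\item If $\D(A)\to\infty$, then almost all orderings of $A$ have density
$$\frac1{r!}\exp\big(-(1+o(1))\D(A)\big).$$
\item If $r=o(\log^2q/\beta_q)$, then $\D(A)\to0$ for every choice of $A$. If $r\gg\log^2q$, then there are sets with $\D(A)\gg1$.
\end{enumerate}
\end{thm}

Since the densities add up to $1$, the property in (i) says that the ordering of $A$ becomes uniformly distributed in total variation. For prime $q$, this holds for all sets of size $r$ precisely when $r=o(\log^2q)$.

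The proof also gives an upper bound with no exceptional tuples. It should be compared with the bound $O_\epsilon(q^{-1+\epsilon})$ for $r\ge\log q$ in \cite[Theorem 1.3]{La}.

\begin{thm}\label{t4}
Assume GRH and LI. As $q\to\infty$ we have $\dq\le e^{o(r)}/r!$, uniformly for $2\le r\le\phi(q)$ and $(a_1,\dots,a_r)\in\mathcal A_r(q)$.
\end{thm}

We do not obtain rates of convergence, nor a limit law for the fluctuations of $\log\dq$ when $\Theta\to\infty$.

The arguments of \cite{La,HL,FHL} replace the limiting distribution by a Gaussian one, which is not accurate enough for large $r$. We estimate instead the logarithm of its density with respect to Gaussian measure. Three ideas are borrowed from elsewhere. Computing the $L^2$ norm of such a density from its Hermite coefficients is familiar from work on the central limit theorem, see \cite{BCG}. The convex envelope in Lemma \ref{major} is adapted from an extension formula of Azagra, Le Gruyer and Mudarra \cite{ALM}. Comparing the likelihood of a sample with that of its ranks goes back to the theory of rank tests \cite{HS}.

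In Section 2 we split the limiting distribution into independent components and estimate the covariances. In Section 3 we show that nearly all components are strongly log-concave. Section 4 treats projections of their sum, and Section 5 passes from densities to orderings. The theorems are deduced in Section 6.

\section{The measure $\mu_{q;a_1,\dots,a_r}$ and its independent components}

We write
$$G=(\mathbb Z/q\mathbb Z)^\times,\quad n=\phi(q),\quad L=\log q,\quad\alpha=r/n,\quad\bar b=\Var(q)/n,\quad\eta=C_0L^{-1/2},$$
where $C_0$ is a large absolute constant. The letters $c,C$ denote positive absolute constants that may change from line to line. We use $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix or tensor, and $\|\cdot\|_{\rm op}$ for the operator norm.

By \cite{RS} (see also \cite[Section 2]{FHL}), $\dq=\pr(X_{a_1}>\dots>X_{a_r})$, where
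$$X_a=1-\#\{b\in G:b^2=a\}+\sum_{\chi\ne\chi_0}\sum_{\gamma_\chi>0}\frac{2\re(\chi(a)U_{\gamma_\chi})}{\sqrt{\frac14+\gamma_\chi^2}}$$
and the $U_\gamma$ are independent and uniform on the unit circle. The law of $(X_{a_1},\dots,X_{a_r})$ is the measure $\mu_{q;a_1,\dots,a_r}$. We work with the whole vector $X\in\R^G$.

A \emph{block} is a set $j=\{\chi,\bar\chi\}$ with $\chi\ne\chi_0$. Let $E_j\subset\R^G$ be spanned by the real and imaginary parts of $\chi$, and write $x_j$ for the orthogonal projection of a vector $x$ on $E_j$. The space $\mathcal H=\bigoplus_jE_j$ is the orthogonal complement of the constants. The projection on $E_j$ has diagonal entries $(\dim E_j)/n$, so
\begin{equation}\label{spread}
|x_j|^2\le\alpha(\dim E_j)|x|^2\quad\text{if $x$ is supported on $r$ classes.}
\end{equation}
Identify $E_j$ isometrically with $\C=\R^2$ by $w\mapsto\sqrt{2/n}\,\re(w\chi)$ if $\chi$ is not real, and with $\R$ by $w\mapsto w\chi/\sqrt n$ if it is. Then $X/\sqrt{\Var(q)}=\sum_j\zeta_j$ with independent $\zeta_j\in E_j$, given in the two cases by
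$$\zeta_j=\sqrt{\frac2{\bar b}}\sum_{\gamma}\frac{U_\gamma}{\sqrt{\frac14+\gamma^2}},\qquad
\zeta_j=\frac1{\sqrt{\bar b}}\bigg(-1+\sum_{\gamma>0}\frac{2\re U_\gamma}{\sqrt{\frac14+\gamma^2}}\bigg).$$
In the first sum $\gamma$ runs over all ordinates of $L(s,\chi)$, and the $U_\gamma$ are independent.

Let $q_\chi$ be the conductor of $\chi$. We call a nonprincipal $\chi$, and its block, \emph{regular} if $\chi$ is not real and $q_\chi>q^{1/100}$, and \emph{exceptional} otherwise. The number $k$ of exceptional characters satisfies $1\le k\le q^{1/100+o(1)}$. We shall use the classical formula \cite[Chapter 16]{Da}
\begin{equation}\label{count}
\#\{\gamma:|\gamma|\le T\}=\frac T\pi\log\frac{q_\chi T}{2\pi e}+O(\log(q_\chi T))\qquad(T\ge2).
\end{equation}
Put $b_4(\chi)=\sum_\gamma(\frac14+\gamma^2)^{-2}$, $d_\chi=b_2(\chi)/\bar b$ and $d_{\chi_0}=0$.

\begin{lem}\label{dchi}
We have $\bar b=L+O(\log L)$ and
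\begin{equation}\label{fourth}
\frac1n\sum_\chi(d_\chi-1)^4\ll\Big(\frac{\log L}L\Big)^4.
\end{equation}
For $\chi\ne\chi_0$ we have $1/L\ll d_\chi\le1+O(\log L/L)$ and $b_4(\chi)=2b_2(\chi)+O(\log^2L)$. For regular $\chi$ we have $d_\chi\gg1$.
\end{lem}

\begin{proof}
Let $\chi^*$ be the primitive character inducing $\chi$, and $\mathfrak a\in\{0,1\}$ its parity. The Hadamard product gives
$$\sum_\gamma\frac{\sigma-\frac12}{(\sigma-\frac12)^2+\gamma^2}=\frac12\log\frac{q_\chi}\pi+\frac12\frac{\Gamma'}\Gamma\Big(\frac{\sigma+\mathfrak a}2\Big)+\re\frac{L'}L(\sigma,\chi^*).$$
On GRH, $(L'/L)(s,\chi^*)\ll\log\log q$ for $|s-1|\le1/\log\log q$ \cite[Theorem 5.17]{IK}. We evaluate the identity and its derivative at $\sigma=1$, using Cauchy's estimate for the latter. This gives $b_2(\chi)=\log q_\chi+O(\log L)$ and $b_2(\chi)-b_4(\chi)/2\ll\log^2L$. Also $b_2(\chi)\gg1$ by \eqref{count}.

For a uniformly random $\chi$, the exponents of the different primes in $q/q_\chi$ are independent, and $p^e\mid q/q_\chi$ with probability at most $2p^{-e}$. With $\theta=1/\log L$ it follows that
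$$\frac1n\sum_\chi(q/q_\chi)^\theta\le\prod_{p\mid q}\Big(1+O\Big(\frac{p^\theta-1}p\Big)\Big)\ll1,$$
as one sees by separating $p\le L^2$ from the $O(L)$ larger prime factors. So $\log^4(q/q_\chi)$ has mean $O(\log^4L)$, and the remaining assertions follow.
\end{proof}

The correlation matrix $D=(B_q(a,b)/\Var(q))_{a,b\in G}$ acts on $E_j$ as multiplication by $d_\chi$ and annihilates the constants. Its diagonal entries are $1$, and for every $a$
\begin{equation}\label{rows}
\sum_{b\ne a}D_{ab}^2=\varepsilon^2,\qquad\text{where }\varepsilon:=\sqrt{\beta_q}/\bar b.
\end{equation}

\begin{lem}\label{beta}
The estimate \eqref{betasize} holds, and $\beta_q\to\beta$ along primes. Moreover $B_q(1,-1)\le-(\log2-o(1))n$.
\end{lem}

\begin{proof}
For $a\ne1$ let $a',a''$ be the least positive residues of $a,a^{-1}$, and let $m=q/(q,a-1)$. Theorems 1.4 and 1.7 of Fiorilli and Martin \cite{FiM} evaluate $2\Var(q)-2B_q(1,a)$, and give
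$$-\frac{B_q(1,a)}n=c_q+\frac{\Lambda(m)}{\phi(m)}+1_{a=-1}\log2+\frac{\Lambda(a')}{a'}+\frac{\Lambda(a'')}{a''}+\sum_{p\mid q}\big(h_p(a)+h_p(a^{-1})\big)+O\Big(\frac{L^2}q\Big).$$
Here $c_q$ does not depend on $a$. If $p^\nu\,\|\,q$, then $h_p(a)=\log p/(\phi(p^\nu)p^e)$, where $e\ge1$ is least with $ap^e\equiv1\bmod q/p^\nu$, and $h_p(a)=0$ if there is no such $e$.

Each $e$ occurs for at most $\phi(p^\nu)$ classes. So $h_p$ has $\ell^1$ norm $O(\log p/p)$ and $\ell^2$ norm $O(\log p/p^{3/2})$. Each $m\mid q$ occurs for at most $\phi(m)$ classes, and a prime $m$ for at least $m-2$. So $\Lambda(m)/\phi(m)$ has $\ell^1$ norm at most $L$, and squared $\ell^2$ norm $\sum_{p\mid q}\log^2p/p+O(1)$. The other three explicit terms have $\ell^1$ norm $O(L)$ and $\ell^2$ norm $O(1)$. Since $\sum_{a\ne1}B_q(1,a)=-\Var(q)$, summing over $a$ yields $c_q\ll L^2/n$. All the explicit terms are nonnegative, so we obtain \eqref{betasize} and the bound for $B_q(1,-1)$.

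If $q$ is prime, only those three terms have $\ell^2$ norm not tending to $0$. Apart from arbitrarily small tails in $\ell^2$, they are supported on bounded sets of classes, which are disjoint for large $q$. Their squared norms therefore add up in the limit, to $\beta$.
\end{proof}

For the exceptional components, crude information will be enough.

\begin{lem}\label{crude}
The density $p_j$ of $\zeta_j$ satisfies $p_j(w)\ll L\exp(-|w|^2/(2+2\eta))$ for all $w$, and $p_j(w)\ge\exp(-q^{o(1)})$ for $|w|\le2L$, uniformly in $j$.
\end{lem}

\begin{proof}
Consider the series for $\sqrt{\bar b}\,\zeta_j$. By \eqref{count} it has five terms of amplitude $\asymp1$. Their sum is bounded, and it has a bounded density because $J_0(x)\ll|x|^{-1/2}$. We apply Chernoff's bound in the direction of $w$ to the remaining terms, using $I_0(x)\le e^{x^2/4}$. This gives $p_j(w)\ll L\exp(-(|w|-CL^{-1/2})_+^2/2d_\chi)$, and the upper bound follows as $d_\chi\le1+\eta/2$.

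For the lower bound, set aside two terms of amplitude $\asymp1$. Their sum has density $\gg1$ on some ball of radius $\gg1$. Let $T=\exp(L^{4/5})$. The terms with $|\gamma|>T$ have total variance $o(1)$. There remain $N=q^{o(1)}$ terms, whose amplitudes are bounded and have sum $\gg\log^2T=L^{8/5}$. These terms can therefore add up to any prescribed point of modulus at most $4L^{3/2}$. Their sum stays within a small constant of that point if each $U_\gamma$ is confined to a suitable arc of length $c/N$, and this event has probability $\exp(-O(N\log N))$.
\end{proof}

\section{The Fourier transform of a regular component}

Let $j=\{\chi,\bar\chi\}$ be regular. The vector
$$\xi_j=d_\chi^{-1/2}\zeta_j=\sum_\gamma c_\gamma U_\gamma,\qquad c_\gamma\asymp\frac1{\sqrt L(1+|\gamma|)},\qquad\sum_\gamma c_\gamma^2=2,$$
is rotation invariant and has identity covariance. For $z\in\C^2$ put
$$M_j(z)=\ex e^{z\cdot\xi_j}=\prod_\gamma I_0(c_\gamma\sqrt{z\cdot z}),\qquad\Phi_j(z)=M_j(z)e^{-z\cdot z/2},$$
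where the dot product is bilinear. Since $\log I_0(x)=x^2/4-x^4/64+O(|x|^6)$ near $0$,
\begin{equation}\label{taylor}
\log\Phi_j(z)=-\kappa_j(z\cdot z)^2+O(|z|^6/L^2)\quad(|z|\le c\sqrt L),\qquad\kappa_j=\frac{b_4(\chi)}{16b_2(\chi)^2}\ll\frac1L.
\end{equation}
By Cauchy's estimates this expansion may be differentiated.

Let $\tau(s)=1+s/\sqrt L$. Counting the zeros with $C\tau(s)<|\gamma|\le2C\tau(s)$ by \eqref{count}, we find
\begin{equation}\label{tail}
\sum_{c_\gamma s\le1}c_\gamma^2\gg\frac{\log(q\tau(s))}{L\tau(s)}\qquad(s\ge0).
\end{equation}
Let $t,u\in\R^2$ and $s=|t|+|u|$, and tilt the law of $\xi_j$ by $e^{t\cdot\xi_j}/M_j(t)$. The $U_\gamma$ remain independent. If $c_\gamma s\le1$, then $U_\gamma$ has density $\asymp1$ on the circle, so the characteristic function of $c_\gamma U_\gamma$ at $u$ has modulus at most $\exp(-cc_\gamma^2|u|^2)$. Hence
\begin{equation}\label{decay}
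|M_j(t+iu)|\le M_j(t)\exp\Big(-c|u|^2\frac{\log(q\tau(s))}{L\tau(s)}\Big),\qquad M_j(t)\le e^{|t|^2/2}.
\end{equation}

\begin{pro}\label{hess}
For regular $j$, the vector $\xi_j$ has a smooth positive radial density $e^{-V_j}$, and
$$(1-\eta)I\le\nabla^2V_j(w)\le(1+\eta e^{|w|})I\qquad\text{for all }w\in\R^2.$$
\end{pro}

\begin{proof}
Smoothness follows from \eqref{decay}. Fix $t$ and put $\tau=\tau(|t|)$. The tilted law has mean $w=\nabla\log M_j(t)$ and covariance $\Sigma_t=\nabla^2\log M_j(t)$. The product formula $I_0(x)=\prod_m(1+x^2/z_m^2)$, over the positive zeros $z_m$ of $J_0$, shows that $(\log I_0)''\le1/2$. With \eqref{tail} this gives
\begin{equation}\label{sigmat}
c\,\frac{\log(q\tau)}{L\tau}I\le\Sigma_t\le I.
\end{equation}
After tilting, the angle $\vartheta$ between $U_\gamma$ and $t$ has density proportional to $\exp(c_\gamma|t|\cos\vartheta)$. So the second and third absolute central moments of $c_\gamma U_\gamma$ are $O(s_\gamma^2)$ and $O(s_\gamma^3)$, where
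$$s_\gamma^2=\frac{c_\gamma^2}{1+c_\gamma|t|}\asymp\frac1{L(1+|\gamma|)(\tau+|\gamma|)}.$$
By \eqref{count}, $\sum s_\gamma^3\ll L^{-1/2}\tau^{-3/2}$ and $L\tau\|\Sigma_t\|_{\rm op}\ll\log^2(q\tau)$.

Let $\varphi$ be the characteristic function of $\xi_j-w$ under the tilted law, and put $\sigma^2=u\cdot\Sigma_tu$. We use the following lemma \cite[Chapter V, Lemma 1]{Pe}. If a sum of independent centred variables has variance $\sigma^2$, and the third absolute moments add up to $m_3\le\sigma^2/4$, then its characteristic function at $1$ is within $16m_3e^{-\sigma^2/3}$ of $e^{-\sigma^2/2}$. As $\sigma^2\gg|u|^2/\tau$, this yields
$$\varphi(u)-e^{-\sigma^2/2}\ll L^{-1/2}\sigma^3e^{-\sigma^2/3}\qquad(|u|\le c\sqrt{L\tau}).$$
For larger $u=\sqrt{L\tau}\,u'$, both $|\varphi(u)|$ and $e^{-\sigma^2/2}$ are at most $(q\tau)^{-c|u'|}$, by \eqref{decay} and \eqref{sigmat}. Therefore
$$\sqrt{\det\Sigma_t}\int_{\R^2}(1+\sigma^2)|\varphi(u)-e^{-\sigma^2/2}|\,du\ll L^{-1/2}+(q\tau)^{-c}\log^4(q\tau)\ll L^{-1/2}.$$
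By Fourier inversion, the tilted density of $\Sigma_t^{-1/2}(\xi_j-w)$ and its first two derivatives agree at $0$ with those of the standard Gaussian, up to $O(L^{-1/2})$. Tilting does not change the Hessian of the logarithm of a density. So the density of $\xi_j$ is positive at $w$, and
$$\nabla^2V_j(w)=\Sigma_t^{-1/2}\big(I+O(L^{-1/2})\big)\Sigma_t^{-1/2}.$$
By \eqref{sigmat}, $|w|\gg\int_0^{|t|}ds/\tau(s)=\sqrt L\log\tau$. In particular every $w\in\R^2$ arises from some $t$. Finally, \eqref{taylor} and \eqref{sigmat} give $I\le\Sigma_t^{-1}\le(1+C(\tau-1))I$, and $\tau-1\le e^{C|w|/\sqrt L}-1\ll L^{-1/2}e^{|w|}$.
\end{proof}

\section{Projections of a nearly Gaussian vector}

We shall use four standard facts about a probability density $e^{-W}$ on a Euclidean space, with $W$ convex. Bounds for Hessians are understood in the sense of distributions.
\begin{enumerate}[(F1)]
\item If $aI\le\nabla^2W\le bI$ with $0\le a\le b\le\infty$, then minus the logarithm of the marginal density on any subspace obeys the same bounds \cite{BrL}.
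\item If $\nabla^2W>0$, then $\Var f\le\ex\langle(\nabla^2W)^{-1}\nabla f,\nabla f\rangle$ \cite{BrL}. For Gaussian measure this is the Poincar\'e inequality.
\item If $\nabla^2W\ge aI$ with $a>0$, and $f$ is $\lambda$-Lipschitz, then $\ex e^{f-\ex f}\le e^{\lambda^2/2a}$. This also holds, with $a=1$, for Wiener measure and the Cameron--Martin norm \cite{Le}.
\item If $f\ne0$ is affine, then $\ex\exp(c|f|/(\ex f^2)^{1/2})\le2$. Here $W$ may take the value $+\infty$ \cite{Bo}.
\end{enumerate}

All objects below depend on $q$. Given $S=S(q)\ge1$, we write $\op(S)$ for a random variable whose ratio to $S$ tends to $0$ in probability. We call $R$ \emph{negligible above} if $\log\ex e^{\lambda R}\le o(S)$ for each fixed $\lambda>0$, and \emph{negligible} if both $R$ and $-R$ are negligible above. These properties are preserved by addition. If $R$ is negligible above then $R\le\op(S)$, by Markov's inequality. We also note that, for any $\sigma$-field $\mathcal G$,
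\begin{equation}\label{lowerp}
R\ge-\op(S)\quad\Longrightarrow\quad\log\ex(e^R\mid\mathcal G)\ge-\op(S),
\end{equation}
because $\pr(R\ge-\epsilon S\mid\mathcal G)\to1$ in probability for each $\epsilon>0$.

\begin{lem}\label{mgf}
Let $f$ be a function of a standard Gaussian vector, in any dimension, whose gradient is $\epsilon$-Lipschitz. As $\epsilon\to0$ we have, uniformly in $f$,
$$\log\ex e^f=\ex f+\tfrac12\Var f+o(1+\Var f).$$
\end{lem}

\begin{proof}
Assume $\ex f=0$ and put $w=\Var f$. For a Brownian motion $\mathsf W$, It\^o's formula gives $f(\mathsf W_1)=\int_0^1a_t\cdot d\mathsf W_t$ with $a_t=\ex(\nabla f(\mathsf W_1)\mid\mathsf W_t)$. Each $a_t$ is an $\epsilon$-Lipschitz function of $\mathsf W_t$. So $\Xi=(\int_0^1|a_t|^2dt)^{1/2}$ is $\epsilon$-Lipschitz for the Cameron--Martin norm, and $\ex\Xi^2=w$. We have
$$|\Xi^2-w|\le\epsilon w+\epsilon^2+(1+1/\epsilon)(\Xi-\ex\Xi)^2,$$
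so (F3) gives $\log\ex e^{\theta\Xi^2}\le\theta w+o(1+w)$ for each fixed real $\theta$. By Novikov's criterion, $\ex e^{\lambda f-\lambda^2\Xi^2/2}=1$ for fixed $\lambda$ and small $\epsilon$. For fixed conjugate exponents $p,p'$, H\"older's inequality now gives
$$\ex e^f\le\big(\ex e^{pp'\Xi^2/2}\big)^{1/p'},\qquad1\le(\ex e^f)^{1/p}\big(\ex e^{-p'\Xi^2/2p^2}\big)^{1/p'}.$$
Thus $\log\ex e^f$ lies between $w/2p$ and $pw/2$, up to $o(1+w)$. Let $p\to1$.
\end{proof}

For exceptional $j$, let $\xi_j$ be a standard Gaussian vector in $E_j$, independent of everything else. Then $\Phi_j=1$ and $\kappa_j=0$, and the bounds of Proposition \ref{hess} hold trivially. The vector $\xi=\sum_j\xi_j\in\mathcal H$ has density $e^{-V}$, where $V(x)=\sum_jV_j(x_j)$.

For the rest of this section, $E$ is a subspace of $\mathcal H$ such that
\begin{equation}\label{Espread}
|x_j|^2\ll\alpha|x|^2\qquad\text{for all }x\in E\text{ and all }j,
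\end{equation}
and $P_E$ is the orthogonal projection on $E$. Unless we say otherwise, functions on $E$ are regarded as random variables under standard Gaussian measure. Let $F$ be the density of $P_E\xi$ with respect to that measure, and put
$$F^\circ(x)=F(x)\,\pr\big(\max_j|\xi_j|\le L\ \big|\ P_E\xi=x\big).$$
Let $Q(z)=-\sum_j\kappa_j(z_j\cdot z_j)^2$. The Hermite (or Wick) polynomial on $E$ with leading part $Q$ is $H(x)=\ex Q(x+ig)$, where $g$ is standard Gaussian in $E$. Put $v=\ex H^2$, and suppose that
\begin{equation}\label{Sbig}
S\ge1,\qquad S\gg v+n\alpha^4/L^2.
\end{equation}

We have $H(x)=\sum_jH_j(x_j)$, with even quartic polynomials $H_j$ whose coefficients are $O(1/L)$. Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$\ell=L^{1/10},\qquad\widetilde H(x)=\sum_j\psi(|x_j|/\ell)H_j(x_j).$$
Then $\|\nabla^2\widetilde H\|_{\rm op}\ll L^{-4/5}$. If a random vector $x$ satisfies $\ex|x_j|^{108}\ll\alpha^{54}$ for all $j$, then
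\begin{equation}\label{trunc0}
\sum_j\ex\big(|x_j|^81_{|x_j|>\ell/2}\big)\ll n\alpha^{54}\ell^{-100}\ll SL^{-8}.
\end{equation}
If moreover $x$ takes values in $E$, it follows that
\begin{equation}\label{trunc}
\ex|(H-\widetilde H)(x)|+\ex|\nabla(H-\widetilde H)(x)|^2\ll SL^{-8}.
\end{equation}
By \eqref{Espread} and (F3), this applies to $P_E\xi$, and to any centred Gaussian vector in $E$ whose covariance has bounded operator norm.

The aim of this section is the following result.

\begin{pro}\label{proj}
There is an even function $T$ on $E$, with $o(1)$-Lipschitz gradient, such that
\begin{enumerate}[\upshape(a)]
\item $F\le e^T$ everywhere;
\item $T-\log F^\circ=\op(S)$ under any even probability density $e^{-W}$ on $E$ with $\nabla^2W\gg I$;
\item $T-\widetilde H+v/2$ is negligible.
\end{enumerate}
\end{pro}

We need two lemmas.

\begin{lem}\label{major}
There is an even $T$ with $o(1)$-Lipschitz gradient that satisfies \textup{(a)} and \textup{(b)}.
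\end{lem}

\begin{proof}
Let $e^{-V_E}$ be the Lebesgue density of $P_E\xi$. We construct an even function $\widetilde V_E\le V_E$ whose Hessian is $I+o(1)$ in operator norm, and we take $T=\log F+V_E-\widetilde V_E$. This differs from $|x|^2/2-\widetilde V_E(x)$ by a constant, so only (b) will need checking.

\emph{Case 1: $\alpha>L^{-2}$.} Here $S\gg nL^{-10}$. Let $\widetilde V_j$ be the radial $C^1$ function that equals $V_j$ for $|w|\le\frac14\log L$ and has second radial derivative $1-\eta$ beyond. By Proposition \ref{hess}, $\nabla^2\widetilde V_j=I+O(L^{-1/4})$ and
$$0\le V_j(w)-\widetilde V_j(w)\le e^{|w|}1_{|w|>\frac14\log L}.$$
Put $\widetilde V=\sum_j\widetilde V_j$, and let $e^{-\widetilde V_E}$ be the marginal of $e^{-\widetilde V}$ on $E$. It has the required Hessian by (F1).

Let $y\in\mathcal H$ have the probability density $\exp(-W(P_Ey)+\widetilde V_E(P_Ey)-\widetilde V(y))$, so that $x=P_Ey$ has density $e^{-W}$. The density of $y$ is even, and minus its logarithm has Hessian $\gg I$. So $\pr(|y_j|>s)\ll e^{-cs^2}$ by (F3). It follows that $\max_j|y_j|\le L$ with probability $1-o(1)$, and that $\ex(V-\widetilde V)(y)\ll n\exp(-c\log^2L)=o(S)$. Since
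$$F^\circ(x)e^{-T(x)}=\ex\big(e^{-(V-\widetilde V)(y)}1_{\max|y_j|\le L}\ \big|\ x\big),$$
(b) follows from \eqref{lowerp}.

\emph{Case 2: $\alpha\le L^{-2}$.} By (F1), $\nabla^2V_E\ge(1-\eta)I$. Condition on $P_E\xi=x$, and put $t=\nabla V_E(x)$. We differentiate under the integral sign, as Proposition \ref{hess} permits. The component of $\nabla V$ orthogonal to $E$ has conditional mean zero, so
\begin{equation}\label{score}
t_j=\ex(\nabla V_j(\xi_j)\mid x),\qquad\nabla^2V_E(x)\le P_E\,\ex(\nabla^2V(\xi)\mid x)\,P_E.
\end{equation}
Let $m_j=\ex(\xi_j\mid x)$. By (F3), $\xi_j-m_j$ has uniformly Gaussian tails under the conditional law. We have $\nabla V_j(w)=a(w)w$ with $1-\eta\le a(w)\le1+\eta e^{|w|}$, and $|w|\le|w-m_j|$ whenever $w\cdot m_j<0$. Taking the component of \eqref{score} along $m_j$, we get
$$|t_j|\ge(1-\eta)|m_j|-2\eta\,\ex\big(|\xi_j-m_j|e^{|\xi_j-m_j|}\mid x\big)=(1-\eta)|m_j|-O(\eta).$$
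Let $\mathcal T$ be the convex set $\{t\in E:\max_j|t_j|\le1\}$. If $t\in\mathcal T$ then $|m_j|\le2$ for all $j$, and therefore
\begin{equation}\label{good}
\nabla^2V_E(x)\le(1+O(\eta))I,\qquad F^\circ(x)=(1+O(ne^{-cL^2}))F(x).
\end{equation}

Let $V_E^*$ be the Legendre transform of $V_E$. Put $\epsilon=C\eta$ and $f(t)=V_E^*(t)-(1-2\epsilon)|t|^2/2$. For suitable $C$ we have $\nabla^2f\le3\epsilon I$ on $E$, and $\nabla^2f\ge\epsilon I$ on $\mathcal T$. Let $\tilde f$ be the convex envelope of
$$f_1(t)=\inf_{u\in\mathcal T}\big(f(u)+\nabla f(u)\cdot(t-u)+6\epsilon|t-u|^2\big).$$
We claim that $\tilde f\ge f$. Let $t=\sum\theta_i(u_i+h_i)$ be a convex combination with $u_i\in\mathcal T$, and put $u=\sum\theta_iu_i\in\mathcal T$. Then
\begin{align*}
f(u_i)+\nabla f(u_i)\cdot h_i+6\epsilon|h_i|^2
&\ge f(u)+\nabla f(u)\cdot(u_i+h_i-u)\\
&\qquad+\tfrac\epsilon2|u_i-u|^2-3\epsilon|u_i-u||h_i|+6\epsilon|h_i|^2\\
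&\ge f(u)+\nabla f(u)\cdot(u_i+h_i-u)+\tfrac32\epsilon|h_i|^2 .
\end{align*}
The weighted average of the last expression is at least $f(u)+\nabla f(u)\cdot(t-u)+\frac32\epsilon|t-u|^2\ge f(t)$, which proves the claim. Since $f_1\le f$ on $\mathcal T$, we have $\tilde f=f$ there. Also $f_1(t+h)+f_1(t-h)\le2f_1(t)+12\epsilon|h|^2$, and $\tilde f$ inherits this inequality by translating convex combinations. Hence $0\le\nabla^2\tilde f\le12\epsilon I$.

Let $\widetilde V_E$ be the Legendre transform of $\tilde f(t)+(1-2\epsilon)|t|^2/2$. It is even, it is at most $V_E$, and its Hessian is $I+O(\eta)$. Suppose that $t=\nabla\widetilde V_E(x)$ lies in $\mathcal T$. Then $\tilde f-f$ attains its minimum $0$ at $t$, so $\tilde f$ and $f$ have the same value and gradient there. Thus $t=\nabla V_E(x)$ and $\widetilde V_E(x)=V_E(x)$, and \eqref{good} gives $T(x)-\log F^\circ(x)=o(1)$. Finally, each $(\nabla\widetilde V_E)_j$ is odd, and it is $O(\sqrt\alpha)$-Lipschitz by \eqref{Espread}. By (F3), the probability under $e^{-W}$ that $\nabla\widetilde V_E(x)\notin\mathcal T$ is $O(ne^{-c/\alpha})=o(1)$.
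\end{proof}

\begin{lem}\label{L2}
We have $\log\ex F^2\le v+o(S)$ and $\ex(FH)=v$.
\end{lem}

\begin{proof}
The Bargmann transform \cite{Ba} sends $f$ to $z\mapsto\ex(f(x)e^{z\cdot x-z\cdot z/2})$. It maps each Hermite polynomial to its leading part. It is an isometry from Gaussian $L^2(E)$ onto the space of entire functions on $E_\C=E+iE$ that are square integrable against $\pi^{-\dim E}e^{-|z|^2}dz$. The transform of $F$ is $\prod_j\Phi_j(z_j)$, whose quartic part is $Q$. Hence
\begin{equation}\label{barg}
\ex F^2=\pi^{-\dim E}\int_{E_\C}\exp\Big(-\sum_j\Psi_j(z_j)\Big)dz,\qquad\Psi_j(w)=|w|^2-\log|\Phi_j(w)|^2,
\end{equation}
and $\ex(FH)=v$ as soon as this integral is finite.

We first replace $\Psi_j$ by a convex minorant. Put $h_j(w)=\psi(|w|/\ell)\log|\Phi_j(w)|^2$. By \eqref{taylor}, $h_j$ and its Hessian are uniformly $o(1)$. Define $\omega$ by $\omega(0)=\omega'(0)=0$ and $\omega''(s)=2\min(1,\ell^2/4s^2)$. Then $\omega(s)=s^2$ for $s\le\ell/2$, while $\omega(s)\le\min(s^2,2\ell s)$ for all $s\ge0$ and $\omega(s)\le s^2-1$ for $s\ge\ell$. The even function $\Psi_j^*(w)=\omega(|w|)-h_j(w)$ satisfies
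$$\nabla^2\Psi_j^*(w)\gg(1+|w|^2)^{-1}I,\qquad\Psi_j^*\le\Psi_j.$$
The second inequality is clear for $|w|\le\ell$. For $\ell\le|w|\le L^{1/5}$ it holds because $\log|\Phi_j(w)|=o(1)$. For larger $w=t+iu$, \eqref{decay} gives $\Psi_j(w)=2|t|^2-\log|M_j(w)|^2\gg|w|^2/\tau(|w|)\gg L^{1/5}|w|$, which suffices.

Let $\nu$ be the probability measure on $E_\C$ proportional to $\exp(-\sum_j\Psi_j^*(z_j))dz$. Under $\nu$, the vector $z_j$ lives on a space of real dimension at most $4$. By (F1), its density there is $e^{-\Psi_j^*}$ times an even log-concave function. The latter factor is nonincreasing on each ray from the origin, so it can only decrease the conditional mean of $|z_j|^2$ on that ray. Hence $\ex_\nu|z_j|^2\ll1$.

We now improve this bound. The inverse of a compression of a positive matrix is at most the compression of its inverse. So (F2) gives, for $u\in E_\C$ and the real inner product,
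$$\ex_\nu\langle z,u\rangle^2\ll\sum_j|u_j|^2\,\ex_\nu(1+|z_j|^2)\ll|u|^2.$$
By \eqref{Espread} and (F4), $\ex_\nu|z_j|^{108}\ll\alpha^{54}$. So \eqref{trunc0} shows that $\ex_\nu\sum_j(|z_j|^2-\omega(|z_j|))=o(S)$. By \eqref{barg} and Jensen's inequality for $\nu$,
$$\ex F^2\le e^{o(S)}\,\pi^{-\dim E}\int_{E_\C}e^{h(z)-|z|^2}dz,\qquad h(z)=\sum_jh_j(z_j).$$

Under the complex Gaussian measure $h$ has mean $0$, as one sees by averaging over $z\mapsto e^{i\theta}z$ and using the mean value property of $\log\Phi_j$. By the Poincar\'e inequality, \eqref{taylor} and \eqref{trunc0},
$$\Var(h-2\re Q)\ll n\alpha^5L^{-4}+SL^{-8}=o(S).$$
Also $\Var(2\re Q)=2\ex|Q|^2=2v$. Lemma \ref{mgf} now gives $\log\ex e^h=v+o(S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
Take $T$ from Lemma \ref{major}, and put $w=\Var T$. For $\lambda=1,2$, apply (b) to the measure with density proportional to $e^{\lambda T(x)-|x|^2/2}$. Together with (a) and \eqref{lowerp}, this gives $\log\ex e^{\lambda T}=\log\ex F^\lambda+o(S)$. By Lemmas \ref{mgf} and \ref{L2},
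$$\ex T+w/2=o(S+w),\qquad2\ex T+2w\le v+o(S+w).$$
Therefore $w\le v+o(S)$ and $\ex T=-w/2+o(S)$.

By \eqref{trunc}, the Poincar\'e inequality and Lemma \ref{L2}, we have $\ex\widetilde H=o(S)$, $\Var\widetilde H=v+o(S)$ and $\ex(F\widetilde H)=v+o(S)$. For fixed $\theta>0$, Jensen's inequality, (a) and Lemma \ref{mgf} give
$$\theta\,\ex(F\widetilde H)\le\log\ex e^{T+\theta\widetilde H}=\theta\operatorname{Cov}(T,\widetilde H)+\theta^2v/2+o(S).$$
As $\theta$ is arbitrary, $\operatorname{Cov}(T,\widetilde H)\ge v-o(S)$. Consequently $\Var(T-\widetilde H)=o(S)$ and $w=v+o(S)$. So $T-\widetilde H+v/2$ has mean and variance $o(S)$, and its gradient is $o(1)$-Lipschitz. By Lemma \ref{mgf} it is negligible.
\end{proof}

\section{The density of a random ordering}

Let $A=A(q)\subset G$ be any set of size $r\ge2$. Since the sequence $A(q)$ is arbitrary, the estimates of this section are uniform in $A$. Put $\D=\D(A)$ and $S=1+\D$. By the Cauchy--Schwarz inequality $\En(A)\ge r^4/n$, so for large $q$
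\begin{equation}\label{alphak}
S\gg n\alpha^4/L^2,\qquad\alpha k\le q^{-1/5}S^{1/4}.
\end{equation}
Let $P_A$ and $P$ be the orthogonal projections of $\R^G$ on $\R^A$ and on $\R_0^A=\{y\in\R^A:\sum y_a=0\}$. The ordering of $(X_a)_{a\in A}$ is that of the coordinates of $Y=P\sum_j\zeta_j$. The covariance $\Sigma$ of $Y$ is the compression of $D$ to $\R_0^A$, and its eigenvalues are the $\lambda_i$.

We modify the exceptional components. Let $D'$ be obtained from $D$ by changing its eigenvalue on each exceptional block to $0$ if $\alpha\le q^{-1/10}$, and to $1+\eta$ otherwise. Put $Y'=PD'^{1/2}\xi$. Its covariance $\Sigma'$ is the compression of $D'$ to $\R^A_0$. By \eqref{spread} and Lemma \ref{dchi}, we have in both cases $cI\le\Sigma'\le(1+\eta)I$. Also $\Sigma-\Sigma'$ has trace norm $O(\alpha k)$.

Let $B=\Sigma'^{-1}-I$, regarded as an $A\times A$ matrix that annihilates the constants. The function $\vartheta(\lambda)=\log\lambda+1/\lambda-1$ is $O(L^2)$-Lipschitz on $[c/L,2]$, so \eqref{alphak} gives
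\begin{equation}\label{theta}
\|B\|^2\asymp\tr\vartheta(\Sigma')=\tr\vartheta(\Sigma)+o(S)\ll S.
\end{equation}

The space $E=D'^{1/2}\R_0^A$ satisfies \eqref{Espread}, and we use the notation of Section 4 for it. With $J=D'^{1/2}\Sigma'^{-1}$ we have $JY'=P_E\xi$. So the density of $Y'$ with respect to standard Gaussian measure on $\R_0^A$ is $e^{T_0(y)}F(Jy)$, where
$$T_0(y)=-\tfrac12\,y\cdot By-\tfrac12\log\det\Sigma'.$$
Our approximation to its logarithm is
\begin{equation}\label{T1}
T_1(y)=T_0(y)+\widetilde H(Jy)-v/2,\qquad\text{for which }\nabla^2T_1\le2\eta I.
\end{equation}
From now on $g$ is a standard Gaussian vector in $\R^A$. Square brackets denote the contraction of a tensor with vectors or matrices.

\begin{lem}\label{poly}
We have $v=\En(A)/(2n^2L^2)+o(S)$, so that \eqref{Sbig} holds. Moreover
$$T_1(Pg)=-\D+Z(g)+Z_1(g),\qquad Z(g)=-\tfrac12B^\circ[g,g]+K^\circ[g,g,g,g],$$
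where $\ex|Z_1|=o(S)$ and $\ex|\nabla Z_1|^2\ll S/L$. Here $B^\circ$ is $B$ with its diagonal replaced by zeros, and $K^\circ$ is a symmetric tensor that vanishes when two indices coincide. They satisfy
$$\|B-B^\circ\|^2\ll S/L,\qquad24\|K^\circ\|^2=v+o(S),\qquad\|B\|^2+\|K^\circ\|^2\ll r\beta_q/L^2.$$
\end{lem}

\begin{proof}
\emph{The quadratic part.} Let $N'$ be the $A\times A$ submatrix of $D'-I$. By \eqref{rows} its rows have norm $\ll\varepsilon+\sqrt{k/n}\ll\varepsilon$, and its diagonal entries are $O(k/n)$. So $\|B\|\ll\|N'\|\ll\varepsilon\sqrt r$. Put $N''=PN'P=\Sigma'-I$. Since $P=I-\mathbf 1\mathbf 1^T/r$ on $\R^A$, each row of $N''$, and also its diagonal, has Euclidean norm $\ll\varepsilon+\|N'\|_{\rm op}/\sqrt r\ll\varepsilon$. From $B=-N''+N''\Sigma'^{-1}N''$ and \eqref{theta} we obtain
$$\sum_aB_{aa}^2\ll\varepsilon^2+\varepsilon^2\|N''\|^2\ll S/L.$$
Also $T_0(Pg)=-\frac12\tr\vartheta(\Sigma')-\frac12B^\circ[g,g]-\frac12\sum_aB_{aa}(g_a^2-1)$.

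\emph{The size of the quartic part.} Let $K$ be the symmetric tensor on $\R^G$ with $K[z,z,z,z]=Q(D'^{1/2}z)$. For regular $j$ we have $|z_j|^2=\frac2n|\sum_az_a\chi(a)|^2$. So $K$ is the symmetrization of $(a,b,c,d)\mapsto\varkappa(ab/cd)$, where
$$\varkappa(a)=-\frac1{8n^2\bar b^2}\sum_{\chi\text{ regular}}b_4(\chi)\chi(a)=:-\frac1{4Ln^2}\sum_\chi(1+e_\chi)\chi(a).$$
Lemma \ref{dchi} gives $\sum_\chi e_\chi^2=o(n)$, and so $\sum_a\varkappa(a)^2\ll(nL)^{-2}$. Let $K_A$ be the restriction of $K$ to $A^4$, and obtain $K^\circ$ from it by replacing the entries with a repeated index by zeros. Summing first over an index that is not repeated, we find $\|K_A\|^2\ll r^3/(nL)^2\le r/L^2$ and $\|K_A-K^\circ\|^2\ll r^2/(nL)^2\le L^{-2}$. Next,
$$\sum_{a,b,c,d\in A}\Big|\sum_\chi e_\chi\chi\Big(\frac{ab}{cd}\Big)\Big|^2=\sum_{\chi,\chi'}e_\chi e_{\chi'}\Big|\sum_{a\in A}\chi\overline{\chi'}(a)\Big|^4\le n\En(A)\sum_\chi e_\chi^2.$$
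Thus, up to a tensor of norm $o(\sqrt S)$,
$$K_A=-\frac1{12Ln}\big(1_{ab=cd}+1_{ac=bd}+1_{ad=bc}\big).$$
Any two of these equations force two of the variables to have the same square. They therefore have $O(r^2k)$ common solutions, and $\alpha^2k=o(S)$. Hence
\begin{equation}\label{KA}
24\|K_A\|^2=\En(A)/(2n^2L^2)+o(S).
\end{equation}

\emph{The change of variables.} The tensor $K$ is a direct sum of tensors of norm $O(1/L)$ on the planes $E_j$. So applying a matrix $N$ to one index of $K$, or contracting two indices with $N$, gives a tensor of norm $O(\|N\|/L)$. Let $\Gamma=\Sigma'^{-1}P$. Both $\Gamma$ and $\Gamma^{1/2}$ have bounded operator norm, and by \eqref{theta} they differ from $P_A$ by $O(\sqrt S)$ in Hilbert--Schmidt norm. Changing one index at a time, we see that $\Gamma^{\otimes4}K$ and $(\Gamma^{1/2})^{\otimes4}K$ are within $O(\sqrt S/L)$ of $K_A$. As $v=24\|(\Gamma^{1/2})^{\otimes4}K\|^2$, the assertions about $v$ follow from \eqref{KA}.

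With $z=\Gamma g$, the definition of $H$ gives
$$H(JPg)=K[z,z,z,z]-6K[\Gamma,z,z]+3K[\Gamma,\Gamma].$$
The covariance of $z$ is $\Gamma^2$. Put $N=\Gamma^2-\Gamma$, so that $\|N\|^2\ll S$. The Hermite expansion of $H(JPg)$ in $g$ then has components of degrees $4$, $2$ and $0$, with leading parts $K[z,z,z,z]$, $6K[N,z,z]$ and $3K[N,N]$. Hence $H(JPg)-K^\circ[g,g,g,g]$ has mean $O(S/L)$ and variance $O(S/L^2)$. For a polynomial $f$ of degree at most $4$ we have $\ex|\nabla f|^2\le4\Var f$. Combining these estimates with \eqref{trunc}, \eqref{theta} and the quadratic part gives the bounds for $Z_1$.
\end{proof}

Next we restore the exceptional components.

\begin{lem}\label{dens}
The density of $Y$ with respect to standard Gaussian measure on $\R_0^A$ is $e^{T_1+R}$, where, under that measure, $R$ is negligible above and $R=\op(S)$.
\end{lem}

\begin{proof}
Take $T$ from Proposition \ref{proj}, and put $T'(y)=T_0(y)+T(Jy)$ and $R_0=T'-T_1$. By part (c), $R_0$ is negligible for the Gaussian measure weighted by $e^{T_0}$. For fixed $\lambda$ and small fixed $\theta>0$, H\"older's inequality and \eqref{theta} give
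$$\ex e^{\lambda R_0}\le\big(\ex e^{T_0+\lambda R_0/\theta}\big)^\theta\big(\ex e^{-\theta T_0/(1-\theta)}\big)^{1-\theta}\le e^{o(S)+O(\theta S)}.$$
So $R_0$ is negligible for standard Gaussian measure too, and it suffices to prove the lemma with $T'$ in place of $T_1$. Note that part (b) applies to the law of $Jy$, for standard Gaussian $y$.

Suppose that $\alpha>q^{-1/10}$, so that $S\ge q^{1/2}$. We compare the densities of $\zeta_j$ and $\sqrt{1+\eta}\,\xi_j$ for exceptional $j$ by Lemma \ref{crude}. This shows that the density of $Y$ lies between
$$\exp(-kq^{o(1)})\,e^{T_0(y)}F^\circ(Jy)\qquad\text{and}\qquad(CL)^ke^{T_0(y)}F(Jy).$$
As $kq^{o(1)}=o(S)$, parts (a) and (b) give the result.

Suppose that $\alpha\le q^{-1/10}$. Then $Y=Y'+m$, where $m=P\sum_{j\text{ exc.}}\zeta_j$ is independent of $Y'$. By \eqref{spread}, $|m|^2\le\alpha k\sum_{j\text{ exc.}}|\zeta_j|^2$. Since $\ex e^{c|\zeta_j|^2}\ll1$ and $\alpha k^2\to0$,
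\begin{equation}\label{shift}
\ex e^{\lambda|m|^2}=1+o(1)\qquad\text{for each fixed }\lambda>0.
\end{equation}
Let $p,p'$ be the Lebesgue densities of $Y,Y'$, so that $p(y)=\ex_mp'(y-m)$. Let $e^{-W}$ be $e^{T'}$ times the standard Gaussian density. Then $p'\le e^{-W}$, and $W$ is even and convex with $O(1)$-Lipschitz gradient. By convexity, $p(y)e^{W(y)}\le\ex_me^{\nabla W(y)\cdot m}$. For standard Gaussian $y$ and fixed $\lambda\ge1$, Jensen's inequality, (F3) and \eqref{shift} give
$$\ex\big(p(y)e^{W(y)}\big)^\lambda\le\ex e^{C\lambda^2|m|^2}=1+o(1).$$
Thus $\log p+W$ is negligible above.

In the other direction, the laws of $y-m$ and $y$ are at total variation distance $O(\ex|m|)=o(1)$. So part (b) gives $\log p'(y-m)=-W(y-m)+\op(S)$. Also $W(y-m)-W(y)=-\nabla W(y)\cdot m+O(|m|^2)=\op(1)$. By \eqref{lowerp}, $\log p(y)+W(y)\ge-\op(S)$.
\end{proof}

It remains to show that $T_1$ is nearly constant on a typical region $y_{a_1}>\dots>y_{a_r}$. For this we use an estimate for random permutations.

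\begin{lem}\label{perm}
Let $K$ be a tensor of order $d\le4$ on $\R^s$ that vanishes when two indices coincide. Let $u_1,\dots,u_d\in\R^s$, and let $\pi$ be a uniformly random permutation of the coordinates. Then
$$\ex K[\pi u_1,\dots,\pi u_d]^2\ll s^{-d}\|K\|^2\prod_{i=1}^d\Big(|u_i|+\Big|\sum_au_i(a)\Big|\Big)^2.$$
\end{lem}

\begin{proof}
Denote the product by $\Pi$, and expand the square. Consider two tuples $\mathbf i,\mathbf i'$, each of distinct indices, that together involve $d+e$ indices. The coefficient of $K_{\mathbf i}K_{\mathbf i'}$ is $O(s^{-d-e})$ times a sum, over $d+e$ distinct coordinates, of a product in which each $u_i$ occurs twice. Remove the distinctness condition by inclusion--exclusion. This leaves $O(1)$ products of sums $\sum_au_{i_1}(a)\cdots u_{i_h}(a)$, and such a sum is at most $|u_{i_1}|\cdots|u_{i_h}|$ in modulus when $h\ge2$. So the coefficient is $O(s^{-d-e}\Pi)$. For each $\mathbf i$ there are $O(s^e)$ such $\mathbf i'$, and the inequality $2|K_{\mathbf i}K_{\mathbf i'}|\le K_{\mathbf i}^2+K_{\mathbf i'}^2$ completes the proof.
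\end{proof}

\begin{pro}\label{main}
Let $\sigma=(a_1,\dots,a_r)$ be the ordering of $A$ for which $g_{a_1}>\dots>g_{a_r}$. Then $\sigma$ is uniformly distributed, and
$$\log(r!\,\dq)=-\D+Z(g)+\op(1+\D).$$
Moreover $\ex Z=0$ and $\ex Z^2\ll\D+o(1)$.
\end{pro}

\begin{proof}
We have $\ex Z^2=\frac12\|B^\circ\|^2+24\|K^\circ\|^2$, so the last assertion follows from \eqref{theta} and Lemma \ref{poly}.

Take an independent standard Gaussian sample of size $r$, and arrange it in the order $\sigma$ to form a vector $g'$. Given $g$, the vector $g'$ is a standard Gaussian conditioned on a convex cone of measure $1/r!$. The pair $(g,g')$ is exchangeable. With $y=Pg$ and $y'=Pg'$, Lemma \ref{dens} gives
\begin{equation}\label{cond}
r!\,\dq=\ex\big(e^{T_1(y')+R(y')}\mid g\big).
\end{equation}

Put $\Delta=y'-y$ and $\Omega=T_1(y')-T_1(y)$. By \eqref{T1} and Lemma \ref{poly},
\begin{equation}\label{three}
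\Omega\le\nabla Z(g)\cdot\Delta+\eta^{-1}|\nabla Z_1(g)|^2+2\eta|\Delta|^2.
\end{equation}
The middle term is a function of $g$, and it is $\op(S)$.

The empirical measure of a standard Gaussian sample of size $r$ has expected squared Wasserstein distance $O(r^{-1}\log\log(3r))$ from the Gaussian law (\cite[Chapter 6]{BoL}; see also \cite{BF}). Applying this to both samples gives $\ex|\Delta|^2\ll\log\log(3r)\ll\log L$. Sorting is $1$-Lipschitz, so (F3) shows that $\ex|\Delta|^4\ll\log^2L$, and that $\ex e^{\lambda\eta|\Delta|^2}=1+o(1)$ for fixed $\lambda$. This deals with the last term of \eqref{three}.

Given the order statistics of both samples, $(g,\Delta)$ is a fixed pair of vectors subjected to a common uniform permutation. The coordinates of $\Delta$ add up to $0$, and $(|g|+|\sum g_a|)/\sqrt r$ has bounded moments. By Lemmas \ref{perm} and \ref{poly},
$$\ex(\nabla Z(g)\cdot\Delta)^2\ll\frac{\|B^\circ\|^2+\|K^\circ\|^2}r\log L\ll\frac{\beta_q\log L}{L^2}=o(1).$$
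Given $g$, the variable $\nabla Z(g)\cdot\Delta$ is an affine function of the log-concave vector $g'$, and its conditional second moment is $\op(1)$. By (F4), its conditional exponential moment of any fixed order is $1+\op(1)$.

By the Cauchy--Schwarz inequality, \eqref{three} now gives $\log\ex(e^{\lambda\Omega}\mid g)\le\op(S)$ for each fixed $\lambda>0$. In particular $\Omega\le\op(S)$, and so $\Omega=\op(S)$ by exchangeability. By Jensen's inequality, $\log\ex(e^{2R(y')}\mid g)$ is negligible above. A second application of the Cauchy--Schwarz inequality gives $\log\ex(e^{\Omega+R(y')}\mid g)\le\op(S)$, and \eqref{lowerp} gives the matching lower bound. Hence the logarithm of \eqref{cond} is $T_1(y)+\op(S)$, and Lemma \ref{poly} finishes the proof.
\end{proof}

\section{The typical size of $\dq$: Proof of Theorems \ref{t1}--\ref{t4}}

\begin{proof}[Proof of Theorem \ref{t3}]
Part (ii), and the sufficiency of $\D\to0$ in part (i), follow from Proposition \ref{main} and Chebyshev's inequality. Conversely, suppose that almost all orderings have density $\sim1/r!$. Then $\D$ is bounded, by (ii) applied to subsequences, and so $Z-\D\to0$ in probability. This variable is bounded in $L^2$, so its mean $-\D$ tends to $0$.

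By \eqref{theta} and Lemma \ref{poly},
\begin{equation}\label{Dbound}
\D\ll r\beta_q/L^2+o(1),
\end{equation}
which is the first assertion of (iii). For the second we use the pairs $\pm a$, as in \cite{FHL}. Let $A$ contain $\lfloor r/2\rfloor$ such pairs, and let $e_a$ denote the coordinate vectors. The vectors $u=(e_a-e_{-a})/\sqrt2$, one for each pair, are orthonormal in $\R_0^A$. By Lemma \ref{beta}, $u\cdot(\Sigma-I)u=-B_q(1,-1)/\Var(q)\gg1/L$. Since $\vartheta(\lambda)\gg(\lambda-1)^2$ on $(0,2]$, we get $\D\gg\|\Sigma-I\|^2\gg r/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
A uniform element of $\mathcal A_r(q)$ is a uniform ordering of a uniform $r$-element set $A$. Note that $\Theta=n(\beta_q\alpha^2+\alpha^4)/4L^2\asymp n\alpha^2\varepsilon^2$. We first show that
\begin{equation}\label{DTheta}
\D(A)=\Theta+\op(1+\Theta).
\end{equation}

Any $h$ distinct classes all lie in $A$ with probability at most $\alpha^h$. The equation $ab=cd$ has $O(r^2)$ solutions in $A$ with a repeated variable. So $\ex\En(A)\le n^3\alpha^4+O(r^2)$, while always $\En(A)\ge n^3\alpha^4$. Hence
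\begin{equation}\label{energy}
\En(A)/(nL)^2=n\alpha^4/L^2+\op(1).
\end{equation}

Let $N_A$ be the $A\times A$ submatrix of $D-I$, and put $u=1_A-\alpha\in\R^G$. Since $\sum u_a=0$, \eqref{rows} gives
$$\|N_A\|^2=n\alpha^2\varepsilon^2+\sum_{a\ne b}D_{ab}^2u_au_b.$$
By Lemma \ref{perm} with $s=n$, the last sum has second moment $\ll n\alpha^2\varepsilon^4=o(\Theta)$.

Next expand $\tr N_A^4$ as a sum over closed walks $(a,b,c,d)$. The walks with $a=c$ or $b=d$ have nonnegative weight, and their total weight in $G$ is at most $2n\varepsilon^4$. All other walks of nonzero weight have four distinct vertices, and their total weight in $G$ is at most $\tr(D-I)^4$. By \eqref{fourth} and \eqref{betasize},
\begin{equation}\label{tr4}
\ex\tr N_A^4\le\alpha^4\sum_\chi(d_\chi-1)^4+2n\alpha^2\varepsilon^4=o(\Theta/L).
\end{equation}
Since $\Sigma-I$ is the compression of $N_A$ to a hyperplane,
$$\sum_i(\lambda_i-1)^2=\|N_A\|^2+O(\|N_A\|_{\rm op}^2),\qquad\sum_i(\lambda_i-1)^4\le\tr N_A^4.$$
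On $[c/L,2]$ we have $\vartheta(\lambda)=\frac12(\lambda-1)^2+O(|\lambda-1|^3+L(\lambda-1)^4)$. Using the Cauchy--Schwarz inequality for the cubic term, we obtain $\frac12\sum_i\vartheta(\lambda_i)=\frac14n\alpha^2\varepsilon^2+\op(1+\Theta)$. With \eqref{energy} this proves \eqref{DTheta}. Part (ii) now follows from Proposition \ref{main}.

Suppose that $\Theta\to\theta<\infty$. Then $n\alpha^4/L^2\to0$ and $\alpha k\to0$. By \eqref{DTheta}--\eqref{tr4} and Lemma \ref{poly}, we have, in probability over $A$,
$$\D\to\theta,\qquad\|K^\circ\|\to0,\qquad\|B^\circ\|_{\rm op}\to0,\qquad\|B^\circ\|^2\to4\theta.$$
The eigenvalues $\mu_i$ of $B^\circ$ add up to $0$. So, given $A$, the variable $-\frac12B^\circ[g,g]$ has the law of $-\frac12\sum_i\mu_i(g_i^2-1)$ with independent standard Gaussians $g_i$. By Lyapunov's theorem this tends to the centred normal law with variance $2\theta$. Part (i) follows from Proposition \ref{main}.
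\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Theorem \ref{t2} along subsequences on which $\Theta$ converges in $[0,\infty]$. It shows that \eqref{fair} holds for almost all tuples if and only if $\Theta\to0$. Finally, $\Theta\asymp\beta_qr^2/(\phi(q)\log^2q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We keep the notation of Section 5. By \eqref{Dbound}, $S\ll r$. The function $T$ of Proposition \ref{proj} is even and has $o(1)$-Lipschitz gradient, so $T(x)=T(0)+o(|x|^2)$ uniformly. Part (c) gives $\ex T\le o(S)$, whence $T(0)\le o(r)$. Also $T_0(y)\le\eta|y|^2+O(\sqrt r\,\|B\|)$, and $\|B\|=o(\sqrt r)$. So for each fixed small $\epsilon>0$, the Lebesgue density of $Y'$ is at most
$$(2\pi)^{-(r-1)/2}\exp\big(o(r)-(1-\epsilon)|y|^2/2\big).$$
The same bound, with $2\epsilon$ in place of $\epsilon$, holds for $Y$. If $\alpha>q^{-1/10}$, this is because the factor $(CL)^k$ in the proof of Lemma \ref{dens} is $e^{o(r)}$. Otherwise it follows from \eqref{shift} and the inequality $|y-m|^2\ge(1-\epsilon)|y|^2-|m|^2/\epsilon$.

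This bound is symmetric in the coordinates. Integrating it over the region $y_{a_1}>\dots>y_{a_r}$ gives $\dq\le e^{o(r)}(1-2\epsilon)^{-r/2}/r!$, and $\epsilon$ is arbitrary.
\end{proof}

\end{document}
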